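\documentclass{amsart}
\usepackage{amssymb, amsmath, url}

\makeatletter
\@namedef{subjclassname@2020}{%
  \textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\re}{\upharpoonright}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\spa}{\mathsf{span}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Countable dense homogeneity, hyperplanes and Bernstein groups}
\author{Claude}
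\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in $\ZFC$ that every infinite-dimensional Polish topological vector space has a dense hyperplane that is countable dense homogeneous. This yields a non-Polish countable dense homogeneous topological vector space, hence a non-Polish Baire countable dense homogeneous group, and it answers questions of Dobrowolski, Krupski and Marciszewski and of Agostini, Medini and Zdomskyy. We also refute a conjecture of the latter authors, again in $\ZFC$, by constructing a countable dense homogeneous subgroup of $2^\omega$ that is a Bernstein set. The conjecture was known for groups of index $2$ in their completion, and we show that it fails for every index from $3$ to $\cccc$.
\end{abstract}

\subjclass[2020]{Primary 54H11, 54G20, 46A16.}

\keywords{Countable dense homogeneous, topological vector space, topological group, hyperplane, Baire space, Bernstein set.}

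\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout this article, spaces are separable and metrizable, \emph{group} stands for topological group, and topological vector spaces are over $\RRR$. Finite sets count as countable. We follow \cite{kechris} for descriptive set theory and \cite{kalton_peck_roberts} for topological vector spaces. A space $X$ is \emph{countable dense homogeneous} ($\CDH$) if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$.

The classical examples of $\CDH$ spaces are Polish, and in fact every Borel $\CDH$ space is Polish \cite{hrusak_zamora_aviles}. Non-Polish examples were first obtained in $\ZFC$ in \cite{farah_hrusak_martinez_ranero}, and Baire ones in \cite{hernandez_gutierrez_hrusak_van_mill}. Examples with algebraic structure have been harder to come by. A non-meager $\mathsf{P}$-filter gives rise to a non-Polish Baire $\CDH$ group \cite{hernandez_gutierrez_hrusak} (see also \cite{medini_milovich}) and to a non-Polish $\CDH$ function space \cite{hernandez_gutierrez}, but such filters are not known to exist in $\ZFC$ (see \cite{medini} for a recent account). The only $\ZFC$ result in this direction that we know of is due to Agostini, Medini and Zdomskyy \cite[Corollary 3.4]{agostini_medini_zdomskyy}, who found a non-Polish $\CDH$ subgroup of $\ZZZ^\omega$. Their group is meager, while every $\CDH$ topological vector space is Baire \cite{dobrowolski_krupski_marciszewski}. So the following two questions remained open (see \cite[Question 1.2]{dobrowolski_krupski_marciszewski} and \cite[Questions 1.1 and 3.5]{agostini_medini_zdomskyy}).

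\begin{question}[Dobrowolski, Krupski, Marciszewski]\label{question_vector_space}
Does $\ZFC$ prove that some $\CDH$ topological vector space is not Polish?
\end{question}

\begin{question}[Agostini, Medini, Zdomskyy]\label{question_baire_group}
Does $\ZFC$ prove that some Baire $\CDH$ group is not Polish?
\end{question}

Our main result answers both questions affirmatively. It says that \emph{every} infinite-dimensional Polish topological vector space, locally convex or not, has a dense $\CDH$ hyperplane (see Theorem \ref{theorem_main} and Corollary \ref{corollary_main}). The assumption on the dimension is necessary, as all linear subspaces of $\RRR^n$ are closed.

Our second result concerns \cite[Conjecture 4.2]{agostini_medini_zdomskyy}, which was verified in \cite[Theorem 4.4]{agostini_medini_zdomskyy} for groups of index $2$ in their completion.

\begin{conjecture}[Agostini, Medini, Zdomskyy]\label{conjecture}
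If $X$ is a Baire $\CDH$ group without isolated points then $2^\omega$ embeds in $X$.
\end{conjecture}

We will disprove this in $\ZFC$, with counterexamples of every index from $3$ to $\cccc$ (see Corollary \ref{corollary_index}). One of them is a subgroup of $2^\omega$ that is a Bernstein set (see Corollary \ref{corollary_bernstein}). Baldwin and Beaudoin \cite[Theorem 3.5]{baldwin_beaudoin} obtained a $\CDH$ Bernstein set from Martin's Axiom for $\sigma$-centered posets. As far as we know, no $\ZFC$ example was available, even without a group structure (see the survey \cite{hrusak_van_mill}). Finally, we will observe that a theorem of Burke and Miller settles the problem on cardinality that motivated Conjecture \ref{conjecture} (see Corollary \ref{corollary_small}).

Both constructions are recursions of length $\cccc$ that handle one pair of countable dense sets at a time, as in \cite{baldwin_beaudoin}. In Section \ref{section_main} we preserve $X$ by using homeomorphisms $h$ of the ambient space such that $h(x)-x\in X$ for all $x$, an idea that comes from the work on filters \cite{medini_milovich, hernandez_gutierrez_hrusak}. We build them by adding small analytic corrections that vanish at the points already treated, in the manner of Franklin \cite{franklin}. The new point is what replaces Martin's Axiom. For each pair of countable dense sets we produce a perfect family of candidate homeomorphisms, so independent of one another that the earlier stages of the recursion rule out fewer than $\cccc$ of them.

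\section{Further preliminaries and terminology}\label{section_preliminaries}

A non-empty space without isolated points is called \emph{crowded}. A space is \emph{Baire} if its non-empty open subsets are non-meager. A subset of a crowded Polish space is a \emph{Bernstein set} if both it and its complement meet every copy of $2^\omega$. Bernstein sets are Baire spaces. So is every dense non-meager subgroup $X$ of a Polish group, because countably many translates of any non-empty open subset of $X$ cover $X$. If $X$ is a dense subgroup of a Polish group $G$, then $G$ is the (Ra\u{\i}kov) \emph{completion} of $X$, and $X$ is Polish only when $X=G$. A \emph{hyperplane} is a linear subspace of codimension $1$.

Let $V$ be a Polish topological vector space. The facts in this paragraph can be found in \cite[Chapter 1]{kalton_peck_roberts}. There is a function $\|\cdot\|:V\longrightarrow [0,1]$ such that $\|x-y\|$ is a complete compatible metric and $\|rx\|\leq\|x\|$ whenever $|r|\leq 1$. We will always assume that one has been fixed. Notice that $\|rx\|\leq k\|x\|$ whenever $|r|\leq k\in\omega$. A set $B\subseteq V$ is \emph{bounded} if each neighborhood of $0$ contains $\rho B$ for some $\rho>0$, and $V$ is \emph{locally bounded} if $0$ has a bounded neighborhood. In that case, by the Aoki--Rolewicz theorem, there are $p\in(0,1]$ and a compatible metric of the form $|x-y|_p$ such that $|rx|_p=|r|^p|x|_p$ for all $r\in\RRR$ and $x\in V$.

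By \emph{curve} we will mean a formal power series $\gamma=\sum_{k\in\omega}s^ka_k$ with coefficients $a_k\in V$ such that
$$
\|\gamma\|=\sum_{k\in\omega}\|a_k\|<\infty.
$$
With the metric $\|\gamma-\gamma'\|$, the curves form a complete topological vector space, on which multiplication by a fixed real polynomial is continuous. A curve can be evaluated at any $s\in(-1,1)$, and $\|\gamma(s)\|\leq\|\gamma\|$. We identify vectors with constant curves. We set $I=[1/4,1/2]$, so that $|s^k-(s')^k|\leq|s-s'|$ for all $s,s'\in I$ and $k\in\omega$.

Let $N\subseteq\omega$ be infinite. We will say that a sequence $(y_n)_{n\in N}$ in $V$ is \emph{evasive} if, whenever $r_n\in\RRR$ and $r_ny_n$ converges along an infinite $N'\subseteq N$, both $r_n\to 0$ and $r_ny_n\to 0$ along $N'$. An evasive sequence has no convergent subsequence, so almost all of its terms are non-zero.

\begin{lemma}\label{lemma_perturbation}
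If $(y_n)_{n\in N}$ is evasive and $w_n\to 0$ then $(y_n+w_n)_{n\in N}$ is evasive.
\end{lemma}
\begin{proof}
Suppose that $r_n(y_n+w_n)\to y$ along $N'$. If $r_n$ did not tend to $0$ along $N'$, then $1/r_n$ would converge along a subsequence, and so would $y_n$, which is impossible. Thus $r_n\to 0$. It follows that $r_ny_n\to y$, hence $y=0$.
\end{proof}

We will also need the following classical theorem (see \cite[Chapter II]{narasimhan}).

\begin{theorem}[R\"{u}ckert]\label{theorem_noetherian}
The ring of germs of real analytic functions at a point of $\RRR^n$ is Noetherian.
\end{theorem}

\section{The main result}\label{section_main}

In this section, $V$ is an infinite-dimensional Polish topological vector space. The proof of Theorem \ref{theorem_main} rests on the contrast between the first two lemmas. Finitely many curves cannot produce an evasive sequence from convergent parameters, while a well-chosen sequence of curves always does.

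\begin{lemma}\label{lemma_not_evasive}
Let $\gamma_0,\ldots,\gamma_{l-1}$ be curves, let $\Omega=\RRR^l\times(-1,1)^l$, and define $\Phi:\Omega\longrightarrow V$ by $\Phi(c,s)=\sum_{i<l}c_i\gamma_i(s_i)$. Assume that $u_n\to u$ in $\Omega$, and let $r_n\in\RRR$. Then the sequence $(r_n\Phi(u_n))$ is not evasive.
\end{lemma}
\begin{proof}
We can assume that $r_n\Phi(u_n)\neq 0$ for each $n$. It will be enough to find multiples of the vectors $\Phi(u_n)$ that converge to a non-zero vector along a subsequence.

Write $\gamma_i=\sum_ks^ka_{i,k}$, and define $T:\ell^2(l\times\omega)\longrightarrow V$ by $T\xi=\sum_{i,k}\xi_{i,k}a_{i,k}$. By dominated convergence, the linear map $T$ sends weakly null sequences to null sequences. In particular, it is continuous. Let $H$ be the orthogonal complement of its kernel, and let $\Psi(c,s)$ be the orthogonal projection of $(c_is_i^k)_{i,k}$ on $H$. Then $\Phi=T\circ\Psi$, and for every $\xi\in H$ the function
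$$
\psi_\xi(c,s)=\langle\Psi(c,s),\xi\rangle=\sum_{i,k}\xi_{i,k}c_is_i^k
$$
is real analytic on $\Omega$. Let $\eta_n\in H$ be the unit vector in the direction of $\Psi(u_n)$. After passing to a subsequence, $\eta_n$ converges weakly to some $\eta\in H$, so $T\eta_n\to T\eta$. Since $T$ is injective on $H$, it remains to show that $\eta\neq 0$.

By Theorem \ref{theorem_noetherian}, the ideal generated by the germs at $u$ of all $\psi_\xi$ is already generated by those with $\xi\in F$, for some finite $F\subseteq H$. Thus for every $\xi\in H$ there is a constant $C$ such that $|\psi_\xi|\leq C\sum_{\zeta\in F}|\psi_\zeta|$ on a neighborhood of $u$. Set
$$
\rho_n=2^{-n}+\sum_{\zeta\in F}|\langle\eta_n,\zeta\rangle|.
$$
Then the sequence $\langle\eta_n/\rho_n,\xi\rangle$ is bounded for every $\xi\in H$. By the uniform boundedness principle, the sequence $1/\rho_n$ is bounded. Since $\eta=0$ would imply $\rho_n\to 0$, we are done.
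\end{proof}

\begin{lemma}\label{lemma_evasive}
There are curves $v_n$ for $n\in\omega$ with the following property. Let $m\geq 1$, let $N\subseteq\omega$ be infinite, and let $c_{n,i}\in\RRR$ and $s_{n,i}\in I$ for $n\in N$ and $i<m$. Assume that $\sum_{i<m}|c_{n,i}|=1$ for each $n$, and that $s_{n,i}\to s_i$ for each $i$, where $s_0,\ldots,s_{m-1}$ are distinct. Then the vectors
$$
y_n=\sum_{i<m}c_{n,i}v_n(s_{n,i})
$$
for $n\in N$ form an evasive sequence.
\end{lemma}
\begin{proof}
We will set $v_n=\sum_{k\leq n}s^ka_{n,k}$, where the vectors $a_{n,k}$ depend only on $V$ and are specified below. Thus $y_n=\sum_{k\leq n}b_{n,k}a_{n,k}$, where $b_{n,k}=\sum_{i<m}c_{n,i}s_{n,i}^k\in[-1,1]$.

Suppose that $r_ny_n\to y$ along an infinite subset of $N$. As this subset is arbitrary, it suffices to show that $y=0$ and that $r_n\to 0$ along some further subsequence. So we can assume that $c_{n,i}\to c_i$ for each $i$. Then $b_{n,k}\to b_k=\sum_{i<m}c_is_i^k$ for each $k$. The $c_i$ are not all zero, and the $s_i$ are distinct and non-zero. Hence, by Vandermonde's determinant, $b_k\neq 0$ for at least one of any $m$ consecutive values of $k$.

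\noindent\textbf{Case 1.} $V$ is not locally bounded.

Set $\eps_0=1$. Given $\eps_k$, choose $0<\eps_{k+1}<\eps_k/2$ such that for every $\rho>0$ there is $a\in V$ with $\|a\|<\eps_k$ and $\|\rho a\|\geq 4\eps_{k+1}$. For each $n$, by recursion on $k\leq n$, choose first $\rho_{n,k}\in(0,2^{-n})$ and then $a_{n,k}$ so that
\begin{itemize}
\item $\|\rho_{n,k}a_{n,j}\|<2^{-n}$ for every $j<k$,
\item $\|a_{n,k}\|<\eps_k$ and $\|\rho_{n,k}^3a_{n,k}\|\geq 4\eps_{k+1}$.
\end{itemize}
Fix $k$ such that $b_k\neq 0$. For large $n$ we have $|b_{n,k}|\geq\rho_{n,k}$, hence
$$
\|\rho_{n,k}^2y_n\|\geq\|\rho_{n,k}^3a_{n,k}\|-k2^{-n}-\sum_{j>k}\eps_j\geq 2\eps_{k+1}-k2^{-n}.
$$
If $|r_n|\geq\rho_{n,k}$ held for infinitely many $n$, then $\rho_{n,k}^2y_n=(\rho_{n,k}^2/r_n)r_ny_n$ would tend to $0$ along these $n$, against this estimate. So $|r_n|<\rho_{n,k}$ for large $n$. It follows that $r_n\to 0$, and that $\|r_ny_n\|\leq k2^{-n}+2\eps_k$ for large $n$. Therefore $\|y\|\leq 2\eps_k$. Since $k$ can be taken arbitrarily large, $y=0$.

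\noindent\textbf{Case 2.} $V$ is locally bounded.

We will measure distances with $|\cdot|_p$. Fix finite-dimensional subspaces $L_0\subseteq L_1\subseteq\cdots$ whose union is dense. Finite-dimensional subspaces of $V$ are closed and proper, so the usual proof of Riesz's lemma gives vectors $x_{n,k}$ for $k\leq n$ such that
$$
|x_{n,k}|_p=1\quad\text{and}\quad\dist\big(x_{n,k},L_n+\spa\{x_{n,j}:j<k\}\big)\geq 1/2.
$$
Set $a_{n,k}=2^{n(n-k)}x_{n,k}$. Fix $k$ such that $b_k\neq 0$, set $M_n=\max_{j\leq k}|b_{n,j}|2^{n(n-j)}$, and observe that $M_n\to\infty$. For large $n$, the terms of $y_n/M_n$ with index $j>k$ have total size at most $n(2^{-n}/|b_{n,k}|)^p$, which tends to $0$. The other coefficients lie in $[-1,1]$, and one of them is $\pm 1$. So, after passing to a subsequence, there are $l\leq k$ and reals $\lambda_0,\ldots,\lambda_l$ with $\lambda_l\neq 0$ such that
$$
y_n/M_n-\sum_{j\leq l}\lambda_jx_{n,j}\to 0.
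$$
Thus $|y_n/M_n|_p$ is bounded, and $\dist(y_n/M_n,L_n)\geq|\lambda_l|^p/4$ for large $n$. On the other hand,
$$
|r_nM_n|^p\,\dist(y_n/M_n,L_n)=\dist(r_ny_n,L_n)\leq|r_ny_n-y|_p+\dist(y,L_n)\to 0.
$$
Therefore $r_nM_n\to 0$, which gives both $r_n\to 0$ and $y=0$.
\end{proof}

Fix such curves $v_n$ for the rest of the section. Our homeomorphisms will have the form $x\mapsto x+\gamma(\varphi(x))$, where $\gamma$ is a curve and $\varphi:V\longrightarrow I$. Since $V$ might have no non-zero continuous functionals, $\varphi$ has to be built together with $\gamma$. Given a curve $\gamma$ and $x\in V$, set
$$
\|x\|_\gamma=\inf\left\{\Big\|x-\sum_{i<m}\big(\gamma(s_i)-\gamma(s'_i)\big)\Big\|+\frac{1}{2}\sum_{i<m}|s_i-s'_i|:m\in\omega\text{ and }s_i,s'_i\in I\right\}.
$$
Clearly $\|\cdot\|_\gamma$ is subadditive, $\|-x\|_\gamma=\|x\|_\gamma\leq\|x\|$, and $\|\gamma(s)-\gamma(s')\|_\gamma\leq|s-s'|/2$ for all $s,s'\in I$.

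\begin{lemma}\label{lemma_gauge}
The following hold.
\begin{enumerate}
\item $\|x\|_\gamma$ is a continuous function of $(x,\gamma)$, and it is positive when $x\neq 0$.
\item If $\varphi:V\longrightarrow I$ satisfies $|\varphi(x)-\varphi(x')|\leq\|x-x'\|_\gamma$ for all $x,x'\in V$, then $h(x)=x+\gamma(\varphi(x))$ defines a homeomorphism of $V$ onto itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Writing $\lambda=\sum_{i<m}|s_i-s'_i|$, our choice of $I$ gives
$$
\Big\|\sum_{i<m}\big(\gamma(s_i)-\gamma(s'_i)\big)\Big\|\leq\|\lambda\gamma\|.
$$
The right-hand side tends to $0$ with $\lambda$, so $\|x\|_\gamma=0$ implies $x=0$. Since $\|x\|\leq 1$, the infimum is unchanged if we require $\lambda\leq 2$. Applying the same estimate to $\gamma-\gamma'$, we get $|\|x\|_\gamma-\|x'\|_{\gamma'}|\leq\|x-x'\|+2\|\gamma-\gamma'\|$. This proves $(1)$.

To prove $(2)$, pick $y\in V$. The map $s\mapsto\varphi(y-\gamma(s))$ from $I$ to $I$ is $1/2$-Lipschitz, so it has a unique fixed point $s(y)$. It follows that $h(x)=y$ if and only if $x=y-\gamma(s(y))$. Finally, $|s(y)-s(y')|\leq\|y-y'\|+|s(y)-s(y')|/2$, which shows that $h^{-1}$ is continuous.
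\end{proof}

For the next two lemmas, fix countable dense subsets $D$ and $E$ of $V$. A \emph{condition} is a pair $(\gamma,\sigma)$, where $\gamma$ is a curve and $\sigma$ is a finite partial function from $D$ to $I$, such that
\begin{itemize}
\item $|\sigma(d)-\sigma(d')|<\|d-d'\|_\gamma$ for all distinct $d,d'\in\dom(\sigma)$,
\item $d+\gamma(\sigma(d))\in E$ for all $d\in\dom(\sigma)$.
\end{itemize}
It \emph{covers} $(d^\ast,e^\ast)\in D\times E$ if $d^\ast\in\dom(\sigma)$ and $e^\ast=d+\gamma(\sigma(d))$ for some $d\in\dom(\sigma)$. Let $p_\sigma$ denote the polynomial $\prod_{d\in\dom(\sigma)}(s-\sigma(d))$. By Lemma \ref{lemma_gauge}, if $(\gamma,\sigma)$ is a condition, then so is $(\gamma+p_\sigma\eta,\sigma)$ for every sufficiently small curve $\eta$.

\begin{lemma}\label{lemma_extension}
Let $(\gamma,\sigma)$ be a condition, let $(d^\ast,e^\ast)\in D\times E$, and let $\eps>0$. Then there is a condition $(\gamma+p_\sigma\eta,\sigma')$ that covers $(d^\ast,e^\ast)$, with $\|\eta\|<\eps$ and $\sigma'\supseteq\sigma$.
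\end{lemma}
\begin{proof}
Since $p_\sigma$ divides $p_{\sigma'}$ whenever $\sigma\subseteq\sigma'$, we can take care of $d^\ast$ and $e^\ast$ in two successive steps. The steps are similar, and we describe them together. For $s\in I$, set $x(s)=d^\ast$ in the first step and $x(s)=e^\ast-\gamma(s)$ in the second. Set $F=\dom(\sigma)$. If $x(\sigma(d))=d$ for some $d\in F$ then there is nothing to do, so assume otherwise. For $d\in F$, set
$$
J_d=\{s\in I:|s-\sigma(d)|<\|x(s)-d\|_\gamma\}.
$$
The function $s\mapsto\|x(s)-d\|_\gamma$ is $1/2$-Lipschitz and positive at $\sigma(d)$. So $J_d$ is an interval that is open in $I$ and contains $\sigma(d)$. If $d,d'\in F$ are distinct and $s$ lies between $\sigma(d)$ and $\sigma(d')$, then
$$
|s-\sigma(d)|+|s-\sigma(d')|<\|d-d'\|_\gamma\leq\|x(s)-d\|_\gamma+\|x(s)-d'\|_\gamma,
$$
hence $s\in J_d\cup J_{d'}$. By connectedness, $J_d\cap J_{d'}\neq\varnothing$. Finitely many pairwise intersecting intervals have a common point, so $I\cap\bigcap_{d\in F}J_d$ is a non-empty open subset of $I$. Pick $s_0$ in this set with $p_\sigma(s_0)\neq 0$.

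In the first step, choose $a\in V$ such that $d^\ast+\gamma(s_0)+a\in E$, and set $d_0=d^\ast$. In the second step, choose $a\in V$ such that $d_0=x(s_0)-a\in D$, and notice that $d_0+\gamma(s_0)+a=e^\ast$. By density, $a$ can be taken arbitrarily small. Set $\gamma'=\gamma+p_\sigma a/p_\sigma(s_0)$. If $a$ is small enough, then $(\gamma',\sigma)$ is a condition and $|s_0-\sigma(d)|<\|d_0-d\|_{\gamma'}$ for every $d\in F$, by Lemma \ref{lemma_gauge}. In particular $d_0\notin F$, and $(\gamma',\sigma\cup\{(d_0,s_0)\})$ is the required condition.
\end{proof}

\begin{lemma}\label{lemma_tree}
There are curves $\gamma_t$ and homeomorphisms $h_t:V\longrightarrow V$ for $t\in 2^\omega$ with the following properties.
\begin{enumerate}
\item $h_t[D]=E$, and $h_t(x)-x\in\gamma_t[I]$ for every $x\in V$.
\item Assume that $t,t'\in 2^\omega$ first differ at $n$, that $s\in I$, and that $\gamma_{t'}(s)\notin E-D$. Then $\gamma_t(s)-\gamma_{t'}(s)=\lambda(v_n(s)+w)$ for some real $\lambda\neq 0$ and some $w\in V$ with $\|w\|\leq 2^{2-n}$.
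\end{enumerate}
\end{lemma}
\begin{proof}
Write $D=\{d_n:n\in\omega\}$ and $E=\{e_n:n\in\omega\}$. Starting from $(\gamma_\varnothing,\sigma_\varnothing)=(0,\varnothing)$, we will define conditions $(\gamma_\tau,\sigma_\tau)$, reals $\eps_\tau>0$ and curves $\zeta_{\tau^\frown i}$ for $\tau\in 2^{<\omega}$ and $i\in 2$. Abbreviate $p_{\sigma_\tau}$ by $p_\tau$. For $\tau\in 2^n$ and $\tau'=\tau^\frown i$, we require that
\begin{enumerate}
\item[(a)] $\gamma_{\tau'}=\gamma_\tau+p_\tau\zeta_{\tau'}$, $\sigma_{\tau'}\supseteq\sigma_\tau$, and $(\gamma_{\tau'},\sigma_{\tau'})$ covers $(d_n,e_n)$,
\item[(b)] $\|p_\tau\zeta_{\tau'}\|<2^{-n}$,
\item[(c)] $\|\zeta_{\tau'}/\eps_{\tau\re k}\|<2^{-n}$ for every $k<n$,
\item[(d)] $\|\zeta_{\tau'}/\eps_\tau-iv_n\|<2^{-n}$.
\end{enumerate}
Given $(\gamma_\tau,\sigma_\tau)$, take $\eps_\tau$ so small that $(\gamma_\tau+\eps_\tau p_\tau v_n,\sigma_\tau)$ is a condition and that (b) and (c) hold with $\eps_\tau v_n$ in place of $\zeta_{\tau'}$. For each $i\in 2$, apply Lemma \ref{lemma_extension} to $(\gamma_\tau+i\eps_\tau p_\tau v_n,\sigma_\tau)$ and $(d_n,e_n)$, then set $\zeta_{\tau'}=i\eps_\tau v_n+\eta$. All requirements are met if $\eta$ is small enough.

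Pick $t\in 2^\omega$. By (b), the curves $\gamma_{t\re n}$ converge to a curve $\gamma_t$. By continuity, the function $\sigma_t=\bigcup_n\sigma_{t\re n}:D\longrightarrow I$ satisfies
$$
|\sigma_t(d)-\sigma_t(d')|\leq\|d-d'\|_{\gamma_t}\leq\|d-d'\|.
$$
So it extends to a function $\varphi_t:V\longrightarrow I$ that satisfies the same inequalities. By Lemma \ref{lemma_gauge}, $h_t(x)=x+\gamma_t(\varphi_t(x))$ defines a homeomorphism. Since $\gamma_t$ agrees with $\gamma_{t\re n}$ on the range of $\sigma_{t\re n}$, requirement (a) yields $h_t[D]=E$.

To prove $(2)$, set $\tau=t\re n=t'\re n$. For $k\geq n$ we have $p_{t\re k}=p_\tau q_k$, where the polynomial $q_k$ satisfies $|q_k|\leq 1$ on $I$, and $q_n=1$. By (c) and (d),
$$
\gamma_t(s)-\gamma_\tau(s)=\eps_\tau p_\tau(s)\sum_{k\geq n}q_k(s)\frac{\zeta_{t\re(k+1)}(s)}{\eps_\tau}=\eps_\tau p_\tau(s)\big(t(n)v_n(s)+w_t\big),
$$
where $\|w_t\|\leq 2^{1-n}$. Subtracting the analogous formula for $t'$ gives the desired identity, with $\lambda=\pm\eps_\tau p_\tau(s)$. If $\lambda=0$, then $s=\sigma_\tau(d)$ for some $d$, hence $\gamma_{t'}(s)=h_{t'}(d)-d\in E-D$, which was excluded.
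\end{proof}

Given a set $\Gamma$ of curves, let $W(\Gamma)$ denote the linear span of $\bigcup_{\gamma\in\Gamma}\gamma[I]$.

\begin{lemma}\label{lemma_step}
Let $\Gamma$ be a set of fewer than $\cccc$ curves, let $z\in V\setminus W(\Gamma)$, and let $D,E\subseteq W(\Gamma)$ be countable dense subsets of $V$. Then there are a curve $\gamma$ and a homeomorphism $h:V\longrightarrow V$ such that $z\notin W(\Gamma\cup\{\gamma\})$, $h[D]=E$, and $h(x)-x\in\gamma[I]$ for every $x\in V$.
\end{lemma}
\begin{proof}
Let $\gamma_t$ and $h_t$ be given by Lemma \ref{lemma_tree}, and suppose that $z\in W(\Gamma\cup\{\gamma_t\})$ for every $t\in 2^\omega$. For each $t$, fix a representation
$$
z=\sum_{i<m}c_i\gamma_t(s_i)+\sum_{m\leq i<l}c_i\beta_i(s_i),
$$
where $c_i\in\RRR$, $s_i\in I$ and $\beta_i\in\Gamma$. We can arrange that $s_0,\ldots,s_{m-1}$ are distinct, and that $c_i\neq 0$ and $\gamma_t(s_i)\notin W(\Gamma)$ for $i<m$. Notice that $m\geq 1$ because $z\notin W(\Gamma)$. Set $u(t)=(c_0,\ldots,c_{l-1},s_0,\ldots,s_{l-1})$.

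Since $|\Gamma|+\omega<\cccc$, there is an uncountable $P\subseteq 2^\omega$ on which $m$, $l$ and the curves $\beta_i$ do not depend on $t$. The uncountable subspace $\{(t,u(t)):t\in P\}$ of $2^\omega\times\RRR^{2l}$ has a non-isolated point. So we can fix $t\in P$, an infinite $N\subseteq\omega$, and $t_n\in P$ for $n\in N$ such that $t_n$ first differs from $t$ at $n$ and $u(t_n)\to u(t)$. Denote the coordinates of $u(t_n)$ by $c_{n,i}$ and $s_{n,i}$, and set
$$
x_n=\sum_{i<m}c_{n,i}\gamma_t(s_{n,i})+\sum_{m\leq i<l}c_{n,i}\beta_i(s_{n,i})-z.
$$
By Lemma \ref{lemma_not_evasive}, with $z$ regarded as one more curve, no sequence of the form $(r_nx_n)_{n\in N}$ is evasive.

On the other hand, $\gamma_{t_n}(s_{n,i})\notin E-D$ for $i<m$ because $E-D\subseteq W(\Gamma)$. So the representation of $z$ chosen for $t_n$ and Lemma \ref{lemma_tree} give
$$
x_n=\sum_{i<m}c_{n,i}\big(\gamma_t(s_{n,i})-\gamma_{t_n}(s_{n,i})\big)=\sum_{i<m}c_{n,i}\lambda_{n,i}\big(v_n(s_{n,i})+w_{n,i}\big),
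$$
where $\lambda_{n,i}\neq 0$ and $\|w_{n,i}\|\leq 2^{2-n}$. Set $r_n=1/\sum_{i<m}|c_{n,i}\lambda_{n,i}|$. Then $r_nx_n=y_n+w_n$, where $(y_n)_{n\in N}$ is as in Lemma \ref{lemma_evasive} and $\|w_n\|\leq m2^{2-n}$. By Lemma \ref{lemma_perturbation}, $(r_nx_n)_{n\in N}$ is evasive, a contradiction.
\end{proof}

\begin{theorem}\label{theorem_main}
Every infinite-dimensional Polish topological vector space $V$ has a dense hyperplane that is $\CDH$.
\end{theorem}
\begin{proof}
Let $\Gamma_0$ be a countable dense subset of $V$, viewed as a set of constant curves. Since $W(\Gamma_0)$ is a countable union of finite-dimensional subspaces, it is meager, and we can fix $z\in V\setminus W(\Gamma_0)$. Let $(x_\alpha,D_\alpha,E_\alpha)$ for $\alpha<\cccc$ list all triples consisting of a point and two countable dense subsets of $V$, each triple appearing cofinally often.

We will construct an increasing sequence of sets of curves $\Gamma_\alpha$ for $\alpha<\cccc$ such that $|\Gamma_\alpha|\leq|\alpha|+\omega$ and $z\notin W(\Gamma_\alpha)$. Take unions at limit stages. Given $\Gamma_\alpha$, set $\Gamma=\Gamma_\alpha$ if $x_\alpha\in W(\Gamma_\alpha)+\RRR z$, and $\Gamma=\Gamma_\alpha\cup\{x_\alpha\}$ otherwise. In both cases $z\notin W(\Gamma)$ and $x_\alpha\in W(\Gamma)+\RRR z$. If $D_\alpha\cup E_\alpha\subseteq W(\Gamma)$, set $\Gamma_{\alpha+1}=\Gamma\cup\{\gamma\}$, where $\gamma$ is given by Lemma \ref{lemma_step} for $D_\alpha$ and $E_\alpha$. Otherwise, set $\Gamma_{\alpha+1}=\Gamma$.

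Set $X=\bigcup_{\alpha<\cccc}W(\Gamma_\alpha)$. Then $X$ is dense and $V=X\oplus\RRR z$ algebraically. Let $D$ and $E$ be countable dense subsets of $X$. As the cofinality of $\cccc$ is uncountable, there is $\alpha$ such that $(D,E)=(D_\alpha,E_\alpha)$ and $D\cup E\subseteq W(\Gamma_\alpha)$. So there is a homeomorphism $h$ of $V$ such that $h[D]=E$ and $h(x)-x\in X$ for every $x\in V$. The latter property implies $h[X]=X$.
\end{proof}

\begin{corollary}\label{corollary_main}
There exists a non-Polish $\CDH$ topological vector space, which can be taken to be a subspace of $\ell^2$ or of $\RRR^\omega$. In particular, there exists a non-Polish Baire $\CDH$ group.
\end{corollary}
\begin{proof}
A dense hyperplane is a proper dense subgroup, so it is not Polish. Every $\CDH$ topological vector space is Baire by \cite[Corollary 3.4]{dobrowolski_krupski_marciszewski}.
\end{proof}

\section{Baire $\CDH$ groups without Cantor sets}\label{section_conjecture}

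In this section, we will refute Conjecture \ref{conjecture}. Fix $n\geq 2$, give $R=\ZZZ/n\ZZZ$ the discrete topology, and set $G=R^\omega$. Our group will be the kernel of a homomorphism from $G$ onto an $R$-module $Q$. Homomorphisms are not assumed to be continuous. We will work under either one of the following assumptions:
\begin{enumerate}
\item[(I)] $n$ is prime and $3\leq|Q|\leq\cccc$,
\item[(II)] $n\geq 3$ and $Q=R$.
\end{enumerate}
By Baer's criterion, both $R$ and $Q$ are injective $R$-modules. So every homomorphism from a subgroup of $G$ into $R$ or $Q$ extends to $G$. In particular, if $L$ is a subgroup of $G$ and $x\in G\setminus L$, then some homomorphism $G\longrightarrow R$ vanishes on $L$ but not at $x$.

For $x\in G$, let $\nu(x)$ be the least $k$ such that $x(k)\neq 0$, with $\nu(0)=\infty$. Given $A\subseteq\omega$, an \emph{$A$-group} is a subgroup $K$ of $G$ such that $\nu(x)\in A$ for every non-zero $x\in K$. A function $f:G\longrightarrow G$ is a \emph{contraction} if $\nu(f(x)-f(y))>\nu(x-y)$ whenever $x\neq y$. In this case $\id_G+f$ is an isometry for the metric $2^{-\nu(x-y)}$, and it is surjective by Banach's fixed point theorem. An indexed family $(b_i)$ in $G$ is \emph{independent over} a subgroup $M$ if a finite sum $\sum c_ib_i$ with coefficients in $R$ belongs to $M$ only when every $c_i=0$. It is \emph{independent} if this holds for $M=\{0\}$.

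The following is the counterpart of Lemma \ref{lemma_tree}.

\begin{lemma}\label{lemma_family}
Let $D$ and $E$ be countable dense subsets of $G$, and let $A\subseteq\omega$ be infinite. Then there are an $A$-group $K$ and contractions $f^t:G\longrightarrow K$ for $t\in 2^\omega$ such that $(\id_G+f^t)[D]=E$ for every $t$, and the family $(f^t(x):t\in 2^\omega,\,x\in G\setminus D)$ is independent.
\end{lemma}
\begin{proof}
Write $D=\{d_j:j\in\omega\}$ and $E=\{e_j:j\in\omega\}$. An \emph{$l$-box} is a subset of $2^\omega\times G$ of the form $[\tau]\times[s]$, where $\tau\in 2^l$, $s\in R^l$, and the brackets denote basic clopen sets. We will construct integers $l_0<l_1<\cdots$ and sets $\varnothing=S_0\subseteq S_1\subseteq\cdots$, where $S_{k+1}$ is obtained from $S_k$ by adding finitely many sets $[\tau]\times\{d\}$ with $\tau\in 2^{l_k}$ and $d\in D$. Let $\UU_k$ be the set of all $l_k$-boxes that are disjoint from $S_k$. We will also choose $a_U\in G$ for each $U\in\UU_k$, and define
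$$
g_k(t,x)=\sum_{j<k}\ \sum_{(t,x)\in U\in\UU_j}a_U.
$$
The requirements are as follows:
\begin{enumerate}
\item The numbers $\nu(a_U)$ for $U\in\bigcup_k\UU_k$ are distinct elements of $A$. Moreover, $a_U(\nu(a_U))=1$ and $\nu(a_U)\geq l_k$ for $U\in\UU_k$.
\item $S_{k+1}\setminus S_k\subseteq\bigcup\UU_k$.
\item $d+g_k(t,d)\in E$ whenever $(t,d)\in S_k$.
\item If $k=2j$ then $2^\omega\times\{d_j\}\subseteq S_{k+1}$. If $k=2j+1$ then for every $t$ there is $d$ such that $(t,d)\in S_{k+1}$ and $d+g_{k+1}(t,d)=e_j$.
\end{enumerate}
Observe that $g_{k+1}$ agrees with $g_k$ on $S_k$. Also, each $g_k(t,\cdot)$ is a contraction: if $U\in\UU_j$ contains exactly one of $(t,x)$ and $(t,y)$, then $\nu(x-y)<l_j\leq\nu(a_U)$.

Assume that $S_k$ and $g_k$ are given. If $k=2j$, set $x_t=d_j$ for every $t$. If $k=2j+1$, let $x_t$ be the unique solution of $x+g_k(t,x)=e_j$. The function $t\mapsto x_t$ is locally constant, so the points $x_t$ and the second coordinates of the points of $S_k$ form a finite set. Choose $l_k$, larger than its predecessors, such that distinct elements of this set have distinct restrictions to $l_k$. For $\tau\in 2^{l_k}$, let $x_\tau$ be the common value of $x_t$ for $t\in[\tau]$, and set $U_\tau=[\tau]\times[x_\tau\re l_k]$. Notice that $g_k$ takes a constant value $b_\tau$ on $U_\tau$, and that either $[\tau]\times\{x_\tau\}\subseteq S_k$ or $U_\tau\in\UU_k$.

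Prescribe the numbers $\nu(a_U)$ for $U\in\UU_k$ in accordance with $(1)$. This leaves a non-empty open set of possible values for each $a_U$. For every $\tau$ such that $U_\tau\in\UU_k$, proceed as follows.
\begin{itemize}
\item If $k$ is even, choose $a_{U_\tau}$ so that $x_\tau+b_\tau+a_{U_\tau}\in E$, and put $[\tau]\times\{x_\tau\}$ into $S_{k+1}$.
\item If $k$ is odd, choose $a_{U_\tau}$ so that $d=x_\tau-a_{U_\tau}\in D$, and put $[\tau]\times\{d\}$ into $S_{k+1}$. This set is contained in $U_\tau$, and $d+b_\tau+a_{U_\tau}=e_j$.
\end{itemize}
Choose the remaining $a_U$ arbitrarily, subject to $(1)$. This completes the construction.

Let $K$ consist of all sums $\sum c_Ua_U$, where $U$ ranges over $\bigcup_k\UU_k$ and $c_U\in R$. By $(1)$, these sums converge, and if some $c_U\neq 0$ then
$$
\nu\Big(\sum c_Ua_U\Big)=\min\{\nu(a_U):c_U\neq 0\}.
$$
In particular, $K$ is an $A$-group. Set $f^t(x)=\lim_kg_k(t,x)\in K$. Then each $f^t$ is a contraction, and $(\id_G+f^t)[D]=E$ by $(3)$ and $(4)$.

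\noindent\textbf{Claim.} Every $(t,x)\in 2^\omega\times(G\setminus D)$ belongs to $\bigcup\UU_k$ for infinitely many $k$.

\noindent\textit{Proof.} Let $B_k$ be the $l_k$-box that contains $(t,x)$, and suppose that $B_k\notin\UU_k$ for all $k\geq k_0$. For such $k$, the box $B_k$ meets $S_k$, and it misses $S_{k+1}\setminus S_k$ by $(2)$. As the boxes decrease, it follows that all of them meet $S_{k_0}$. Since $S_{k_0}$ is closed, $(t,x)\in S_{k_0}$, which contradicts $x\notin D$. $\blacksquare$

Finally, let $(t_i,x_i)$ for $i<m$ be distinct points of $2^\omega\times(G\setminus D)$, and let $c_i\in R$ with $c_0\neq 0$. By the Claim, some $U\in\bigcup_k\UU_k$ contains $(t_0,x_0)$ and none of the other points. Then $a_U$ has coefficient $c_0$ in $\sum_{i<m}c_if^{t_i}(x_i)$, so this sum is non-zero.
\end{proof}

Fix infinite sets $A_\beta\subseteq\omega$ for $\beta<\cccc$ with finite pairwise intersections. A \emph{system} is a sequence $(K_\beta,f_\beta,D_\beta)_{\beta<\alpha}$, where $\alpha<\cccc$, such that for each $\beta<\alpha$:
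\begin{itemize}
\item $K_\beta$ is an $A_\beta$-group and $f_\beta:G\longrightarrow K_\beta$ is a contraction,
\item $D_\beta\subseteq G$ is countable and $(f_\beta(x):x\in G\setminus D_\beta)$ is independent.
\end{itemize}
Borrowing a term from model theory, we will say that a subgroup $M$ of $G$ is \emph{self-sufficient} for this system if $f_\beta[M]\subseteq M$ for each $\beta<\alpha$, and the family $(f_\beta(x):\beta<\alpha,\,x\in G\setminus M)$ is independent over $M$.

\begin{lemma}\label{lemma_counting}
Let $\alpha<\cccc$, let $K_\beta$ be an $A_\beta$-group for each $\beta<\alpha$, and let $M\subseteq G$. Then at most $|M|+|\alpha|+\omega$ elements $(y_\beta)$ of $\bigoplus_{\beta<\alpha}K_\beta$ satisfy $\sum_\beta y_\beta\in M$.
\end{lemma}
\begin{proof}
Fix a finite $J\subseteq\alpha$ and $y\in M$. It suffices to show that the equation $\sum_{\beta\in J}y_\beta=y$ has finitely many solutions with $y_\beta\in K_\beta$. Fix $l\in\omega$ such that the sets $A_\beta\setminus l$ for $\beta\in J$ are pairwise disjoint. Suppose that two solutions satisfy $y_\beta\re l=y'_\beta\re l$ for each $\beta\in J$. Then $\nu$ takes distinct values on the non-zero differences $y_\beta-y'_\beta$. Since these differences add up to $0$, there are none. So a solution is determined by its restrictions to $l$.
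\end{proof}

\begin{lemma}\label{lemma_hull}
Given a system of length $\alpha$, every $S\subseteq G$ is contained in a self-sufficient subgroup of size at most $\kappa=|S|+|\alpha|+\omega$.
\end{lemma}
\begin{proof}
Let $M_0$ be generated by $S$ and the sets $D_\beta$. Given a subgroup $M_k$ of size at most $\kappa$, consider the formal linear combinations of $(f_\beta(x):\beta<\alpha,\,x\in G\setminus D_\beta)$ whose value lies in $M_k$. By the definition of system, such a combination is determined by the corresponding element of $\bigoplus_{\beta<\alpha}K_\beta$. So there are at most $\kappa$ of them, by Lemma \ref{lemma_counting}. Let $M_{k+1}$ be generated by $M_k$, the sets $f_\beta[M_k]$, and all $x$ such that some $f_\beta(x)$ has non-zero coefficient in one of these combinations. Then $\bigcup_kM_k$ is as required.
\end{proof}

Let $M$ be a subgroup of $G$, and let $f$ be a contraction with $f[M]\subseteq M$. We will say that a homomorphism $\chi:M\longrightarrow Q$ \emph{respects} $f$ if
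$$
\chi(x)=0\quad\text{if and only if}\quad\chi(x+f(x))=0
$$
for every $x\in M$. The next lemma will take care of the copies of $2^\omega$. It is the only place where $|Q|\geq 3$ is needed.

\begin{lemma}\label{lemma_path}
Let $M$ be a self-sufficient subgroup for the system $(K_\beta,f_\beta,D_\beta)_{\beta<\alpha}$, with $|M|<\cccc$. Let $\chi:M\longrightarrow Q$ be a homomorphism that respects each $f_\beta$, and let $C\subseteq G$ have size $\cccc$. Then there are $y\in C$ and a homomorphism $\overline{\chi}:G\longrightarrow Q$ that extends $\chi$, respects each $f_\beta$, and satisfies $\overline{\chi}(y)\neq 0$. Under assumption \textup{(I)}, the last requirement can be replaced by $\overline{\chi}(y)=q$, for any given $q\in Q$.
\end{lemma}
\begin{proof}
Under (I), set $Q'=Q$. Under (II), let $Q'$ be $Q$ with its element of order $2$ removed, if there is one. In both cases $0\in Q'$ and $|Q'|\geq 3$.

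\noindent\textbf{Claim 1.} Let $\xi\in Q'$, $r\in Q$ and $c\in R\setminus\{0\}$. Then $r+c\xi'\notin\{0,-\xi\}$ for some $\xi'\in Q'$.

\noindent\textit{Proof.} If $c$ is invertible, then at most two values of $\xi'$ fail. Otherwise, (II) holds. The set $r+cQ$ is a coset of a non-trivial subgroup, so it could be contained in $\{0,-\xi\}$ only if $\xi$ had order $2$. Hence some $\xi'\in Q$ works. Since multiplication by $c$ is not injective, at least two values work, and one of them is in $Q'$. $\blacksquare$

Call the elements $f_\beta(u)$, for $\beta<\alpha$ and $u\in G\setminus M$, \emph{generators}. Let $L$ be the subgroup generated by them and $M$. By self-sufficiency, each $x\in L$ has a unique expansion as an element of $M$ plus a linear combination of generators. Define a directed graph on $G$ by declaring $x\rightarrow u$ if $x\in L$ and some generator $f_\beta(u)$ has non-zero coefficient in the expansion of $x$. Each vertex has finitely many successors. Let $Z(y)$ be the set of vertices that can be reached from $y$, including $y$.

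\noindent\textbf{Claim 2.} There are fewer than $\cccc$ points $y$ such that $Z(y)$ is a finite subset of $L$.

\noindent\textit{Proof.} If $Z(y)=\{z_0,\ldots,z_{k-1}\}\subseteq L$, then the $z_i$ satisfy equations of the form
$$
z_i=m_i+\sum_{\beta\in J}\sum_{j<k}c_{i,\beta,j}f_\beta(z_j)\qquad(i<k),
$$
where $J\subseteq\alpha$ is finite, $m_i\in M$ and $c_{i,\beta,j}\in R$. There are at most $|M|+|\alpha|+\omega$ such sets of equations. Each has at most one solution, because the $f_\beta$ are contractions: for two distinct solutions we would have $\nu(z_i-z'_i)>\min_j\nu(z_j-z'_j)$ for every $i$. $\blacksquare$

Pick $y\in C$ such that $Z(y)$ is not a finite subset of $L$. Then there is a path
$$
y=x_0\rightarrow x_1\rightarrow x_2\rightarrow\cdots
$$
in which each $x_k$ has distance exactly $k$ from $y$, and which either ends at some $x_l\notin L$ or is infinite. (If $Z(y)\subseteq L$, use K\"{o}nig's lemma.) For each arrow $x_k\rightarrow x_{k+1}$, fix a generator $b_k=f_{\beta_k}(x_{k+1})$ whose coefficient $c_k$ in the expansion of $x_k$ is non-zero. The $b_k$ are distinct. Moreover, $b_j$ does not occur in the expansion of $x_k$ when $j>k$, since $x_{j+1}$ has distance greater than $k+1$ from $y$.

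We define $\overline{\chi}$ on $L$ as the extension of $\chi$ that sends each $b_k$ to an element $\xi_k\in Q'$, to be chosen, and all other generators to $0$. For $x_k\in L$ we then have $\overline{\chi}(x_k)=r_k+c_k\xi_k$, where $r_k$ depends only on $\xi_0,\ldots,\xi_{k-1}$. Set $\xi_{-1}=0$. By Claim 1, we can choose the $\xi_k$ recursively so that
\begin{equation}\tag{$\ast$}
\overline{\chi}(x_k)\notin\{0,-\xi_{k-1}\}.
\end{equation}
Now extend $\overline{\chi}$ to $G$ arbitrarily. If the path ends at $x_l\notin L$, one correction is needed. Fix a homomorphism $\psi:G\longrightarrow R$ that vanishes on $L$ and has $c_l=\psi(x_l)\neq 0$. Add the homomorphism $x\mapsto\psi(x)\xi_l$ to $\overline{\chi}$, where $\xi_l$ is chosen by Claim 1 so that $(\ast)$ holds for $k=l$ too.

For $k=0$, condition $(\ast)$ says that $\overline{\chi}(y)\neq 0$. Under (I), $c_0$ is invertible and $Q'=Q$, so we can instead choose $\xi_0$ to obtain $\overline{\chi}(y)=q$, and require $(\ast)$ only for $k\geq 1$.

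It remains to check that $\overline{\chi}$ respects each $f_\beta$. Pick $x\in G$. If $x\in M$, use the assumption on $\chi$. If $(\beta,x)=(\beta_k,x_{k+1})$ for some $k$, then $\overline{\chi}(x)$ and $\overline{\chi}(x+f_\beta(x))=\overline{\chi}(x)+\xi_k$ are both non-zero by $(\ast)$. In all other cases, $\overline{\chi}(f_\beta(x))=0$.
\end{proof}

\begin{theorem}\label{theorem_groups}
Under either \textup{(I)} or \textup{(II)}, there is a dense Baire $\CDH$ subgroup $X$ of $G$ such that $X$ contains no copies of $2^\omega$ and $G/X$ is algebraically isomorphic to $Q$. Under \textup{(I)}, $X$ can be taken to be a Bernstein set.
\end{theorem}
\begin{proof}
Write $G=\{z_\alpha:\alpha<\cccc\}$. Let $(C_\alpha,q_\alpha)$ for $\alpha<\cccc$ list all pairs consisting of a copy of $2^\omega$ in $G$ and an element of $Q$. Let $(D'_\alpha,E'_\alpha)$ for $\alpha<\cccc$ list all pairs of countable dense subsets of $G$, each appearing cofinally often. We will construct $K_\alpha$, $f_\alpha$ and $D_\alpha$, together with an increasing sequence of homomorphisms $\chi_\alpha:M_\alpha\longrightarrow Q$, such that for every $\alpha<\cccc$:
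\begin{enumerate}
\item $(K_\beta,f_\beta,D_\beta)_{\beta<\alpha}$ is a system,
\item $M_\alpha$ is self-sufficient for this system, and $|M_\alpha|\leq|\alpha|+\omega$,
\item $\chi_\alpha$ respects $f_\beta$ for each $\beta<\alpha$.
\end{enumerate}
Let $M_0$ consist of the eventually constant sequences, and let $G_0$ consist of those that are eventually $0$. Fix a non-zero $q^\ast\in Q$, with $q^\ast=1$ under (II), and set $\chi_0(x)=(\lim_kx(k))q^\ast$. At limit stages take unions. This preserves self-sufficiency, because any linear relation that violates it would do so at an earlier stage.

Assume that $\chi_\alpha$ and the system of length $\alpha$ are given. Apply Lemma \ref{lemma_path} to $\chi_\alpha$ and $C_\alpha$ to get $\overline{\chi}:G\longrightarrow Q$ and $y_\alpha\in C_\alpha$, where $\overline{\chi}(y_\alpha)=q_\alpha$ if we are working under (I), and $\overline{\chi}(y_\alpha)\neq 0$ otherwise. By Lemma \ref{lemma_hull}, there is a self-sufficient $M\supseteq M_\alpha\cup\{y_\alpha,z_\alpha\}$ of size at most $|\alpha|+\omega$.

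Set $(D_\alpha,E_\alpha)=(D'_\alpha,E'_\alpha)$ if both of these sets are contained in the kernel of $\chi_\alpha$, and $(D_\alpha,E_\alpha)=(G_0,G_0)$ otherwise. Let $K_\alpha$ and $f^t$ for $t\in 2^\omega$ be given by Lemma \ref{lemma_family} for $D_\alpha$, $E_\alpha$ and $A_\alpha$. Set $H=M+\sum_{\beta<\alpha}K_\beta$. By Lemma \ref{lemma_counting}, $|K_\alpha\cap H|<\cccc$. Each element of $K_\alpha\cap H$ can be written in at most one way as a linear combination of $(f^t(x):t\in 2^\omega,\,x\in G\setminus D_\alpha)$. Pick $t$ that occurs in none of these combinations, and set $f_\alpha=f^t$. Then $(f_\alpha(x):x\in G\setminus D_\alpha)$ is independent over $H$.

It follows that the families
$$
(f_\beta(x):\beta<\alpha,\,x\in G\setminus M)\quad\text{and}\quad(f_\alpha(x):x\in G\setminus D_\alpha),
$$
taken together, are independent over $M$. So there is a homomorphism $\chi':G\longrightarrow Q$ that agrees with $\overline{\chi}$ on $M$ and vanishes on both families. For $\beta<\alpha$, it respects $f_\beta$, because $\overline{\chi}$ does and $f_\beta[M]\subseteq M$. It also respects $f_\alpha$. In fact $\chi'\circ f_\alpha=0$, since $f_\alpha[D_\alpha]\subseteq E_\alpha-D_\alpha$ is contained in the kernel of $\chi_\alpha$. Use Lemma \ref{lemma_hull} to find $M_{\alpha+1}\supseteq M$ of size at most $|\alpha|+\omega$ that is self-sufficient for the system of length $\alpha+1$, and set $\chi_{\alpha+1}=\chi'\re M_{\alpha+1}$. This completes the construction.

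Let $X$ be the kernel of $\chi=\bigcup_{\alpha<\cccc}\chi_\alpha:G\longrightarrow Q$. It is dense because it contains $G_0$. Under (I), $\chi$ maps every copy of $2^\omega$ onto $Q$, so $X$ is a Bernstein set, hence Baire. Under (II), $\chi$ is surjective because $\chi_0$ is, and the points $y_\alpha$ witness that $X$ contains no copies of $2^\omega$. In this case $X$ has finite index, so it is non-meager, hence Baire.

Finally, let $D$ and $E$ be countable dense subsets of $X$. As the cofinality of $\cccc$ is uncountable, $(D,E)=(D_\alpha,E_\alpha)$ for some $\alpha$. Then $h=\id_G+f_\alpha$ is a homeomorphism of $G$ with $h[D]=E$, and $h[X]=X$ because $\chi$ respects $f_\alpha$.
\end{proof}

Taking $n=2$ and $Q=R^2$ gives the following.

\begin{corollary}\label{corollary_bernstein}
There exists a $\CDH$ subgroup of $2^\omega$ of index $4$ that is a Bernstein set. In particular, Conjecture \ref{conjecture} is false.
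\end{corollary}

\begin{corollary}\label{corollary_index}
For a cardinal $\kappa$ with $1\leq\kappa\leq\cccc$, the following are equivalent:
\begin{itemize}
\item Every crowded Baire $\CDH$ group of index $\kappa$ in its completion contains a copy of $2^\omega$,
\item $\kappa\leq 2$.
\end{itemize}
\end{corollary}
\begin{proof}
The first condition holds for $\kappa=1$ because crowded Polish spaces contain copies of $2^\omega$, and for $\kappa=2$ it is \cite[Theorem 4.4]{agostini_medini_zdomskyy}. If $3\leq\kappa<\omega$, apply Theorem \ref{theorem_groups} under (II) with $n=\kappa$. If $\kappa$ is infinite, apply it under (I) with $n=2$ and $|Q|=\kappa$.
\end{proof}

\section{A remark about small Baire $\CDH$ groups}\label{section_small}

Hern\'{a}ndez-Guti\'{e}rrez, Hru\v{s}\'{a}k and van Mill \cite[Question 4.7]{hernandez_gutierrez_hrusak_van_mill} asked whether a crowded Baire $\CDH$ space can consistently have size less than $\cccc$ (see also \cite[Question 4.1]{agostini_medini_zdomskyy}). Conjecture \ref{conjecture} would have excluded this for groups. We point out that an affirmative answer, even for groups, is a quick consequence of the following result from \cite{burke_miller}, which is a variant of a theorem of Shelah \cite{shelah}. A subset of $\RRR$ is \emph{everywhere non-meager} if it has non-meager intersection with every non-empty open interval.

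\begin{theorem}[Burke, Miller]\label{theorem_burke_miller}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the following statements.
\begin{enumerate}
\item There is a non-meager subset of $\RRR$ of size $\omega_1$.
\item If $A,B\subseteq\RRR$ are everywhere non-meager sets of size $\omega_1$, and $A_0\subseteq A$ and $B_0\subseteq B$ are countable and dense, then some order isomorphism from $A$ onto $B$ maps $A_0$ onto $B_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary_small}
It is consistent that $\RRR$ has a dense Baire $\CDH$ subgroup of size $\omega_1<\cccc$.
\end{corollary}
\begin{proof}
Assume $(1)$ and $(2)$. Then $\omega_1<\cccc$, because $\RRR$ and $\RRR\setminus\{0\}$ are not order isomorphic. Let $X$ be the subgroup generated by the rationals and a non-meager set of size $\omega_1$. Then $X$ is dense and Baire, hence everywhere non-meager. Order automorphisms of a dense subset of $\RRR$ are homeomorphisms, so $(2)$ with $A=B=X$ shows that $X$ is $\CDH$.
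\end{proof}

\end{document}
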